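\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\runin}[1]{\vspace{0.1cm}\noindent{\bf #1.}}

\begin{document}
\title{Minimization of semilinear automata without divisibility predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Boja\'nczyk and Lasota proved that deterministic automata over the integer atoms
can be effectively minimized, provided that they are equivariant and semilinear.
Their proof depends on the decidability of existential Presburger arithmetic with
divisibility. We give a short proof that needs only ordinary Presburger
arithmetic. The new ingredient is an explicit bound: the size of every finite
orbit of the minimal automaton divides $P^n$, where $n$ is the number of orbits
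of states of the given automaton and $P$ is read off its transition function.
\end{abstract}

\section{Introduction}

Automata in \emph{sets with atoms}~\cite{BKL14} may have infinitely many states
and letters, but only finitely many up to the symmetries of an underlying
structure. This paper concerns the \emph{integer atoms}
\[
(\Z,+1),
\]
whose symmetries are the translations. A state is then, roughly, a control
location together with one integer. An automaton is \emph{equivariant} if it is
invariant under translations, and \emph{semilinear} if its transitions are
definable in Presburger arithmetic.

Boja\'nczyk and Lasota~\cite{BL12} introduced these automata and showed that the
deterministic ones can be effectively minimized. The difficulty is that
minimization may fold an infinite orbit of states, a copy of $\Z$, onto a finite
cycle $\Z_m$. There are infinitely many values of $m$ to consider, and partition
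refinement may run forever without excluding them all. The solution
of~\cite{BL12} treats the moduli $m$ as unknowns. This leads to existential
Presburger arithmetic with divisibility (EPAD), which is decidable by a theorem
of Lipshitz~\cite{Lip78}. To stay inside EPAD one has to eliminate the universal
quantifiers from the definition of a congruence. The outcome is a test for
minimality, which a further search turns into a minimization procedure.

\runin{Contribution of the paper}
We prove the same theorem, in full generality, by showing that the moduli need
not be unknowns: they all divide a number $P^n$ that is visible in the input. The
bound follows from one pumping step in a linear set and a choice of a shortest
separating word. Once it is known, the Myhill--Nerode equivalence is defined by a
Presburger formula that just spells out what a bisimulation is. Thus EPAD, the
elimination of universal quantifiers and the search through successive quotients
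all disappear. The only results used without proof are the classical facts about
Presburger arithmetic recalled in Theorem~\ref{thm:presburger}.

\runin{Related research}
The closest work is~\cite{BL12}, which contains the only earlier proof known to
us. We take from it the idea of describing an equivariant equivalence by moduli,
offsets and a finite amount of further information, but we use none of its
lemmas. The general Myhill--Nerode theory of automata with group actions is
developed in~\cite{BKL14}. For recent work on the complexity of EPAD
see~\cite{BCP26}.

The plan of bounding an unknown period in terms of an automaton, and then trying
all remaining candidates, goes back to Honkala~\cite{Hon86}, who used it to
decide whether a set of numbers recognized in a given base is ultimately
periodic. In that line of research, too, periods are bounded one prime at a
time; see for instance~\cite{CMRR20}. Those results concern finite automata
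reading digits, and are not used below.

\section{Preliminaries}

\runin{Sets with integer atoms}
All sets of states and letters in this paper are equivariant, so we may view them
simply as sets with an action of the group $\Z$. We write $q+z$ for the result of
translating an element $q$ by $z\in\Z$. The \emph{orbit} of $q$ is $q+\Z$, and a
set is \emph{orbit-finite} if it has finitely many orbits. The stabilizer of $q$
is $k\Z$ for some $k\in\N=\{0,1,\ldots\}$, so its orbit is a copy of
$\Z_k=\Z/k\Z$, where $\Z_0=\Z$. We fix a base point in each orbit $\tau$, and
write $\tau(x)$ for its translate by $x\in\Z$. If $\tau$ is finite, each of its
elements has many such names.

\runin{Automata with integer atoms}
An \emph{equivariant DFA} has an orbit-finite alphabet $A$, an orbit-finite set
of states $Q$, an initial state $q_0$ fixed by all translations, a set $F$ of
accepting states that is a union of orbits, and a transition function
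$\delta:Q\times A\to Q$ such that
\[
\delta(q+z,a+z)=\delta(q,a)+z\qquad\text{for all } q\in Q,\ a\in A,\ z\in\Z .
\]
A word \emph{separates} two states if it is accepted from exactly one of them. We
write $q\approx r$ if no word separates $q$ and $r$. This is the Myhill--Nerode
equivalence, and the \emph{minimal automaton} is the quotient of the reachable
part by $\approx$. A separating word can be translated letter by letter, or
prefixed with a letter. Therefore
\begin{equation}\label{eq:compat}
q\approx r\quad\text{implies}\quad q+z\approx r+z\ \text{ and }\
\delta(q,a)\approx\delta(r,a).
\end{equation}
A relation $R\subseteq Q\times Q$ is a \emph{bisimulation} if every $(q,r)\in R$
satisfies
\[
q\in F\Leftrightarrow r\in F,\qquad\text{and}\qquad
(\delta(q,a),\delta(r,a))\in R\ \text{ for all }a\in A .
\]
As usual, $\approx$ is a bisimulation, and induction on the length of words shows
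that it contains every other one.

\section{Semilinear automata}

A \emph{linear set} is a set $b+\N g_1+\cdots+\N g_s\subseteq\Z^d$, with
\emph{base} $b\in\Z^d$ and \emph{generators} $g_1,\ldots,g_s\in\Z^d$. A
\emph{semilinear set} is a finite union of linear sets. By Presburger arithmetic
we mean first-order logic over $(\Z,0,1,+,\le)$.

\begin{theorem}[\cite{Pre29,GS66}]\label{thm:presburger}
Truth of Presburger sentences is decidable. A subset of $\Z^d$ is Presburger
definable if and only if it is semilinear, and both conversions are effective.
\end{theorem}
(The second part is usually stated over $\N$. To pass to $\Z$, write each integer
as a difference of two natural numbers.)

\runin{Representation}
An equivariant DFA is \emph{semilinear} if for all orbits $\sigma,\tau$ of $Q$
and $\alpha$ of $A$, the set
\begin{equation}\label{eq:transitions}
T_{\sigma\alpha\tau}=\{(x,y,z)\in\Z^3:\delta(\sigma(x),\alpha(y))=\tau(z)\}
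\end{equation}
is semilinear. Such an automaton is given by listing the orbits $\Z_k$ of $Q$ and
$A$, marking the initial and the accepting ones, and presenting each
set~\eqref{eq:transitions} by bases and generators. In~\cite{BL12}, a product
that involves finite orbits is first decomposed into copies of $\Z^d$ or $\Z_k$,
by maps such as $(i,x)\mapsto((i-x)\bmod k,\;x)$. These changes of coordinates
are Presburger definable. By Theorem~\ref{thm:presburger}, the two conventions
therefore describe the same automata and are effectively interchangeable.

We shall write Presburger formulas directly about states and letters. A
quantifier over $Q$ or $A$ stands for a finite case distinction over orbits
followed by a quantifier over $\Z$. Equality within an orbit is congruence modulo
a constant, and $\delta$ is expressed by the sets~\eqref{eq:transitions}.

\section{Minimizing semilinear equivariant automata}

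Our goal is the following result.

\begin{theorem}[Boja\'nczyk and Lasota~\cite{BL12}]\label{thm:main}
There is an algorithm that transforms any semilinear equivariant DFA with the
integer atoms into its minimal automaton, presented again as a semilinear
equivariant DFA.
\end{theorem}

Fix an input automaton. For a state $q$, the set $\{d\in\Z: q+d\approx q\}$ is a
subgroup of $\Z$ by~\eqref{eq:compat}. Its nonnegative generator is the
\emph{characteristic} $\ch(q)$, so that
\begin{equation}\label{eq:char}
q+d\approx q\qquad\text{iff}\qquad d\in\ch(q)\,\Z .
\end{equation}
Again by~\eqref{eq:compat}, all states of an orbit $\tau$ have the same
characteristic, written $\ch(\tau)$. The image of $\tau$ in $Q/{\approx}$ is a
copy of $\Z_{\ch(\tau)}$. Call $q$ \emph{periodic} if $\ch(q)>0$.

Two numbers are read off the input:
\begin{itemize}
\item $n$ is the number of orbits of $Q$;
\item $P$ is the least common multiple of the differences $u_1-u_2$, over all
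generators $(u_1,u_2,u_3)$ with $u_1>u_2$ in the presentation of the
sets~\eqref{eq:transitions}. If there are no such generators then $P=1$.
\end{itemize}

\begin{proposition}\label{prop:bound}
The characteristic of every periodic state divides $P^n$.
\end{proposition}

The following example, which is not needed for the proof, shows that the exponent
is nearly optimal. It is a bounded-depth variant of the automaton used
in~\cite{BL12} to show that partition refinement diverges.

\begin{example}
Let $B\ge2$, $\ell\ge1$ and $A=\Z$. The states are two fixed points $q_0,\bot$
and infinite orbits $\tau_0,\ldots,\tau_\ell$, with $F=\tau_0$. For $y,t\in\Z$
and $1\le i\le\ell$ put
\[
\delta(q_0,y)=\tau_\ell(y),\qquad \delta(\tau_i(y+Bt),y)=\tau_{i-1}(y+t),
\]
and let all other transitions lead to $\bot$. Every state except $\bot$ accepts
some word, and $\ch(\tau_0)=1$. For $i\ge1$, the states $\tau_i(x)$ and
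$\tau_i(x+d)$ are thus equivalent exactly when $B$ divides $d$ and
$\ch(\tau_{i-1})$ divides $d/B$. Hence $\ch(\tau_i)=B^i$. The natural
presentation has $P=B$ and $n=\ell+3$, so $\ch(\tau_\ell)=P^{n-3}$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}

The proof has two parts.
\begin{enumerate}
\item Section~\ref{sec:compute} derives the theorem from
Proposition~\ref{prop:bound}.
\item Section~\ref{sec:bound} proves the proposition. The reason behind it is the
one seen in the example: each additional factor $P$ in a characteristic costs an
additional orbit.
\end{enumerate}

\subsection{Computing the minimal automaton}\label{sec:compute}

\begin{proof}[of Theorem~\ref{thm:main}]
We first write down a Presburger formula for $\approx$. A \emph{shape} is a pair
$(S,\mu)$, where $S$ is a set of pairs of orbits of $Q$, and $\mu$ assigns to
each orbit of $Q$ a number in $\{0,\ldots,P^n\}$. There are finitely many shapes.
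A shape and a vector of integers $d=(d_{\sigma\tau})_{(\sigma,\tau)\in S}$
determine the relation
\[
R_{S,\mu,d}=\bigl\{\bigl(\sigma(x),\ \tau(x+d_{\sigma\tau}+k\mu(\tau))\bigr)\ :\
(\sigma,\tau)\in S,\ x,k\in\Z\bigr\}.
\]

One of these relations is $\approx$. Indeed, let $S$ consist of the pairs
$(\sigma,\tau)$ such that $\sigma(0)$ is equivalent to a state of $\tau$, and let
$\tau(d_{\sigma\tau})$ be such a state. Put $\mu(\tau)=\ch(\tau)$, as
Proposition~\ref{prop:bound} allows. By~\eqref{eq:compat},
$\sigma(x)\approx\tau(y)$ holds iff $(\sigma,\tau)\in S$ and
$\tau(x+d_{\sigma\tau})\approx\tau(y)$. By~\eqref{eq:char}, the last condition
says that $y\in x+d_{\sigma\tau}+\mu(\tau)\Z$.

Since $\approx$ is the greatest bisimulation, it follows that
\[
q\approx r\qquad\text{iff}\qquad
\bigvee_{(S,\mu)}\exists d\ \bigl(R_{S,\mu,d}\text{ is a bisimulation and }
(q,r)\in R_{S,\mu,d}\bigr).
\]
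Within each disjunct the numbers $\mu(\tau)$ are constants, so the right-hand
side is a Presburger formula.

It remains to form the quotient, which is routine by
Theorem~\ref{thm:presburger}. By equivariance the reachable states form a union
of orbits. These are the orbits reachable from $\{q_0\}$ in the finite graph that
has an edge $\sigma\to\tau$ whenever some $T_{\sigma\alpha\tau}$ is nonempty. The
images of two orbits in $Q/{\approx}$ are equal or disjoint, and the formula for
$\approx$ lets us decide which. Select reachable orbits $\tau_1,\ldots,\tau_s$,
one for each image of a reachable orbit. Compute $\ch(\tau_i)$ as the least
$m\in\{1,\ldots,P^n\}$ with $\tau_i(m)\approx\tau_i(0)$, or $0$ if there is none.
The states of the minimal automaton are
\[
\Z_{\ch(\tau_1)}\uplus\cdots\uplus\Z_{\ch(\tau_s)},
\]
where $x$ in the $i$-th summand stands for the class of $\tau_i(x)$. This state
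is initial if $\tau_i(x)\approx q_0$, and accepting if $\tau_i\subseteq F$. The
transitions are given by the sets
$\{(x,y,z):\delta(\tau_i(x),\alpha(y))\approx\tau_j(z)\}$, which are Presburger
definable and hence effectively semilinear.
\qed
\end{proof}

\subsection{Bounding the characteristics}\label{sec:bound}

The proof of Proposition~\ref{prop:bound} uses semilinearity only through the
next lemma. It says that on periodic states, and up to equivalence, a transition
is affine along steps of length $P$.

\begin{lemma}\label{lem:affine}
For every periodic state $q$ and every letter $a$ there is $c\in\Z$ such that
\[
\delta(q+kP,a)\ \approx\ \delta(q,a)+kc\qquad\text{for all }k\in\N .
\]
\end{lemma}

We deduce the proposition first, and return to the lemma afterwards.

\begin{proof}[of Proposition~\ref{prop:bound}]
Fix a prime $p$. Let $\nu(x)$ be the exponent of $p$ in a nonzero integer $x$,
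and let $e=\nu(P)$, possibly $0$. The \emph{height} of a periodic state $q$ is
$\hgt(q)=\nu(\ch(q))$. As $p$ is arbitrary, it suffices to show that all heights
are at most $ne$. We prove that there are no large gaps between heights:
\begin{quote}
$(*)$\quad If $H>e$ is the height of a periodic state, then some periodic state
$r$ satisfies $H-e\le\hgt(r)<H$.
\end{quote}
This is enough. Height is constant on orbits, so it takes at most $n$ values.
By~$(*)$, the least value is at most $e$, and consecutive values differ by at
most $e$. The greatest value is therefore at most $ne$.

To prove $(*)$, call a pair $(q,d)\in Q\times\Z$ \emph{critical} if
\[
q+d\not\approx q\qquad\text{and}\qquad q+pd\approx q .
\]
By~\eqref{eq:char}, this means that $\ch(q)$ divides $pd$ but not $d$. So in a
critical pair $d\ne0$, the state $q$ is periodic, and
\begin{equation}\label{eq:critical}
\hgt(q)=\nu(d)+1 .
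\end{equation}
Critical pairs with $\hgt(q)\ge H$ exist: take $q$ of height $H$ and
$d=\ch(q)/p$. Among all critical pairs $(q,d)$ with $\hgt(q)\ge H$, and all words
$w$ separating $q$ and $q+d$, choose $q,d,w$ so that $w$ is as short as possible.

We may assume that $d=kP$ for some $k\in\N$. To see this, let $m=\ch(q)$. Since
$\nu(m)>\nu(P)$, the number $\gcd(P,m)$ divides $m/p$, which in turn divides $d$.
Hence the congruence $kP\equiv d\pmod m$ has a solution $k\in\N$. Changing $d$
modulo $m$ keeps the pair critical and keeps $w$ separating.

The states $q$ and $q+d$ lie in one orbit, so the empty word does not separate
them. Write $w=aw'$ with $a\in A$, and let $r=\delta(q,a)$. Take $c$ from
Lemma~\ref{lem:affine}. Using the lemma for $k$ and for $pk$, we get
\[
r+kc\approx\delta(q+d,a)\qquad\text{and}\qquad
r+pkc\approx\delta(q+pd,a)\approx r .
\]
The first equivalence shows that $w'$ separates $r$ and $r+kc$. Together with the
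second, it shows that $(r,kc)$ is critical. As $w'$ is shorter than $w$, we must
have $\hgt(r)<H$. On the other hand, \eqref{eq:critical} applied to both critical
pairs gives
\[
\hgt(r)=\nu(kc)+1\ \ge\ \nu(k)+1=\nu(kP)+1-e=\hgt(q)-e\ \ge\ H-e .
\]
This proves $(*)$.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:affine}]
Let $q=\sigma(x)$ and $a=\alpha(y)$. By~\eqref{eq:compat} and~\eqref{eq:char},
adding a multiple of $\ch(q)$ to $x$ changes neither side of the required
equivalence, up to $\approx$. Since $\ch(q)>0$, we may thus assume that
\[
x-y>b_1-b_2
\]
for every base $(b_1,b_2,b_3)$ in the presentation of the
sets~\eqref{eq:transitions}.

Let $\delta(q,a)=\tau(z)$. The triple $(x,y,z)$ lies in one of the linear sets
that make up $T_{\sigma\alpha\tau}$. By the inequality above, this linear set has
a generator $(u_1,u_2,u_3)$ with $u_1>u_2$. Adding the generator $j$ times gives
\[
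\delta(q+ju_1,\ a+ju_2)=\delta(q,a)+ju_3\qquad\text{for all }j\in\N,
\]
and translating by $-ju_2$ turns this into
\[
\delta(q+j(u_1-u_2),\ a)=\delta(q,a)+j(u_3-u_2).
\]
By the definition of $P$, the number $t=P/(u_1-u_2)$ is a positive integer.
Taking $j=kt$ proves the lemma with $c=t(u_3-u_2)$, and with it
Proposition~\ref{prop:bound} and Theorem~\ref{thm:main}.
\qed
\end{proof}

\begin{thebibliography}{8}

\bibitem{BCP26}
I.~Barros, M.~Cadilhac, and G.~A. P\'erez.
\newblock NEXP-completeness of existential Presburger arithmetic with
divisibility.
\newblock arXiv:2606.14167, 2026.

\bibitem{BKL14}
M.~Boja\'nczyk, B.~Klin, and S.~Lasota.
\newblock Automata theory in nominal sets.
\newblock {\em Logical Methods in Computer Science}, 10(3:4):1--44, 2014.

\bibitem{BL12}
M.~Boja\'nczyk and S.~Lasota.
\newblock Minimization of semilinear automata.
\newblock arXiv:1210.4980, 2012.

\bibitem{CMRR20}
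\'E.~Charlier, A.~Massuir, M.~Rigo, and E.~Rowland.
\newblock Ultimate periodicity problem for linear numeration systems.
\newblock arXiv:2007.08147, 2020.

\bibitem{GS66}
S.~Ginsburg and E.~H. Spanier.
\newblock Semigroups, Presburger formulas, and languages.
\newblock {\em Pacific Journal of Mathematics}, 16(2):285--296, 1966.

\bibitem{Hon86}
J.~Honkala.
\newblock A decision method for the recognizability of sets defined by number
systems.
\newblock {\em RAIRO Theoretical Informatics and Applications}, 20(4):395--403,
1986.

\bibitem{Lip78}
L.~Lipshitz.
\newblock The Diophantine problem for addition and divisibility.
\newblock {\em Transactions of the American Mathematical Society}, 235:271--283,
1978.

\bibitem{Pre29}
M.~Presburger.
\newblock \"Uber die Vollst\"andigkeit eines gewissen Systems der Arithmetik
ganzer Zahlen, in welchem die Addition als einzige Operation hervortritt.
\newblock In {\em Comptes Rendus du I Congr\`es des Math\'ematiciens des Pays
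Slaves}, pages 92--101, Warsaw, 1929.

\end{thebibliography}

\end{document}
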